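\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof.} }
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\begin{center}
{\large {\bf A Franklin Type Involution for Rational $q$-Catalan Numbers}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm \noindent{\bf Abstract.}
We construct sign-reversing involutions on pairs of partitions whose fixed
points are counted by the rational $q$-Catalan numbers $\Cat(a,b)_q$. For
fixed $a$, the involutions can be chosen so that their sets of fixed points
increase with $b$. This proves Armstrong's conjecture that
$\Cat(a,c)_q-\Cat(a,b)_q$ has nonnegative coefficients whenever $b<c$ are both
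coprime to $a$. As a consequence, we obtain a unimodality theorem for
partitions in a rectangle. Using the extraction of $a$-modular columns, we
also prove the stronger conjecture on the existence of Johnson statistics
when $a$ is a prime power. Finally, we extend the monotonicity theorem to
$q$-multinomial coefficients.

\noindent {\bf Keywords}: Franklin type involution, rational $q$-Catalan
number, Armstrong's conjecture, Johnson statistic.

\noindent {\bf AMS Mathematical Subject Classifications}: 05A17, 05A30, 13D40

\section{Introduction}

This paper proves the monotonicity conjecture of Armstrong \cite{arm} for
rational $q$-Catalan numbers. The proof rests on a family of involutions with
nested sets of fixed points. We also prove his conjecture on Johnson
statistics for all prime powers.

We use the notation
\[
(z;q)_n=(1-z)(1-zq)\cdots(1-zq^{n-1}),\quad [n]=\frac{1-q^n}{1-q},\quad
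\qb{n}{k}=\frac{(q;q)_n}{(q;q)_k(q;q)_{n-k}}.
\]
For coprime positive integers $a$ and $b$, the rational $q$-Catalan number is
\begin{equation}\label{cat}
\Cat(a,b)_q=\frac{1}{[a+b]}\qb{a+b}{a}=\frac{1}{[a]}\qb{a+b-1}{a-1}
=\frac{(q^{b+1};q)_{a-1}}{(q^2;q)_{a-1}}.
\end{equation}
It lies in $\mathbb N[q]$, the set of polynomials with nonnegative integer
coefficients. Haiman \cite{hai} proved this by means of a regular sequence,
and Andrews \cite{and} deduced it from the unimodality of Gaussian
coefficients. The rational shuffle theorem of Mellit \cite{mel} expresses
(\ref{cat}) as a sum over Dyck paths. As Armstrong \cite{arm} points out, that
expression does not explain the following conjecture:
\begin{equation}\label{conj}
\Cat(a,c)_q-\Cat(a,b)_q\in\mathbb N[q]
\quad\mbox{if } b<c \mbox{ and } \gcd(a,b)=\gcd(a,c)=1.
\end{equation}
Building on work of Johnson \cite{joh}, he further conjectured that the root
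lattice of type $A_{a-1}$ carries a periodic statistic which produces
$\Cat(a,b)_q$ for all $b$ at once. Such a Johnson statistic implies
(\ref{conj}), and he established its existence for $a\leq 20$. We know of no
earlier proof of either conjecture for an infinite set of values of $a$.
Recent work of Prellberg \cite{pre} and of Ai, Mu and Zhu \cite{amz} settles
related positivity conjectures of Prellberg and Stanton.

Our first result is that (\ref{conj}) holds for every $a$. More precisely, we
find sets $F_b$ of partitions with parts in $\{2,\ldots,a\}$, each closed under
the deletion of parts, such that
\begin{equation}\label{main}
\sum_{\lambda\in F_b}q^{|\lambda|}=\Cat(a,b)_q,
\qquad F_b\subseteq F_c\ \mbox{ for } b<c.
\end{equation}

Our involutions resemble the Franklin type involution for squares of Chen and
Liu \cite{cl}. They extract parts from a partition until a core is left, trade
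one part between a partition into distinct parts and the extracted partition,
and then put the extracted parts back. In their setting the extraction is
read off from a $2$-modular diagram. Here it is supplied by a regular sequence,
as in Haiman's proof, and it is not explicit in general. The trading step then
becomes the elementary move of a smallest part. The existence of a single
regular sequence with prescribed degrees is a standard question on weighted
complete intersections, see \cite{bs,fle}. The new point is that each
sequence can be chosen inside the ideal of the preceding one, which makes the
fixed points nested.

Our second result is the existence of a Johnson statistic whenever $a$ is a
prime power. For this we use column extraction with
modulus $a$, and we study the resulting cores in positive characteristic. We
do not settle this stronger conjecture for other values of $a$.

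In the last section we extend (\ref{conj}) to the polynomials
\begin{equation}\label{multi}
\frac{1-q^g}{1-q^{a+b}}\cdot
\frac{(q;q)_{a+b}}{(q;q)_b(q;q)_{m_1}\cdots(q;q)_{m_r}},
\qquad a=m_1+\cdots+m_r,
\end{equation}
which reduce to (\ref{cat}) for $r=g=1$.

\section{An involution for $q$-Catalan numbers}

In this section we attach an involution to a regular sequence. The case $a=1$
of our results is trivial, so we fix $a\geq 2$. Intervals such as $(b,b+a)$
and $(b,b+a]$ are always intervals of integers. The weight and the number of
parts of a partition $\lambda$ are written $|\lambda|$ and $\ell(\lambda)$.

Let $P$ be the set of partitions with parts in $\{2,\ldots,a\}$. Let $E_b$ be
the set of partitions with parts in $(b,b+a)$, and let $D_b\subseteq E_b$
consist of those with distinct parts. By (\ref{cat}),
\begin{equation}\label{signed}
\Cat(a,b)_q=\sum_{(\delta,\lambda)\in D_b\times P}
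(-1)^{\ell(\delta)}q^{|\delta|+|\lambda|}.
\end{equation}

Let $R=\mathbb C[x_2,\ldots,x_a]$ with $\deg x_i=i$, and let $R_k$ be its
component of degree $k$. The monomials of $R$ are the products
$x^\lambda=x_{\lambda_1}x_{\lambda_2}\cdots$ for $\lambda\in P$. Fix a monomial
order. For a homogeneous ideal $I$, put
\[
F(I)=\{\lambda\in P:\ x^\lambda\mbox{ is not the leading monomial of an
element of } I\}.
\]
This set is closed under the deletion of parts, and
\begin{equation}\label{nest}
I'\subseteq I\quad\mbox{implies}\quad F(I)\subseteq F(I').
\end{equation}
By Macaulay's basis theorem, the monomials $x^\pi$ with $\pi\in F(I)$ give a
basis of $R/I$.

A {\it system of level $b$} is a family $(f_k)_{b<k<b+a}$ with $f_k\in R_k$
whose only common zero in $\mathbb C^{a-1}$ is the origin. It has $a-1$
members, so it is a homogeneous system of parameters. We use the following
standard consequence of the Cohen--Macaulay property of $R$, see
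\cite[Section 3]{sta}. The $f_k$ are algebraically independent, and any
homogeneous elements giving a basis of $R/(f_k)$ form a basis of $R$ as a
module over $\mathbb C[f_k]$.

\begin{thm}\label{inv}
Let $I$ be the ideal generated by a system of level $b$. There is a
weight-preserving involution $\Psi$ on $D_b\times P$ whose fixed points are the
pairs $(\emptyset,\pi)$ with $\pi\in F(I)$, and which changes $\ell(\delta)$ by
one on all other pairs $(\delta,\lambda)$. Hence $\Cat(a,b)_q$ is the generating
function of $F(I)$.
\end{thm}

\pf For $\sigma\in E_b$, write $f^\sigma=f_{\sigma_1}f_{\sigma_2}\cdots$. By the
facts just recalled, the products $x^\pi f^\sigma$ with
$(\pi,\sigma)\in F(I)\times E_b$ form a homogeneous basis of $R$. Comparing it
with the monomial basis in each degree, we can choose a weight-preserving
bijection
\[
\varepsilon\colon P\longrightarrow F(I)\times E_b
\]
such that $\varepsilon(\pi)=(\pi,\emptyset)$ for $\pi\in F(I)$. We define
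$\Psi(\delta,\lambda)$ in three steps.

\noindent Step 1. Extraction. Let $(\pi,\sigma)=\varepsilon(\lambda)$.

\noindent Step 2. Exchange of a part. If $\delta$ and $\sigma$ are both empty,
do nothing. Otherwise let $k$ be the smallest part occurring in either of
them. If $k$ occurs in $\delta$, move it to $\sigma$. If it does not, move one
copy of $k$ from $\sigma$ to $\delta$. Call the result $(\delta^*,\sigma^*)$.

\noindent Step 3. Insertion. Put
$\Psi(\delta,\lambda)=(\delta^*,\varepsilon^{-1}(\pi,\sigma^*))$.

Step 2 does not change $k$, so a second application reverses it. The stated
properties of $\Psi$ follow, and the last assertion comes from
(\ref{signed}). \qed

For example, let $a=3$, $b=2$, $f_3=x_3$ and $f_4=x_2^2$. The extraction removes
all parts $3$ and joins the parts $2$ in pairs. The core $\pi$ is either empty
or the single part $2$, in agreement with $\Cat(3,2)_q=1+q^2$. The four pairs
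of weight $6$ are matched as follows:
\[
(\emptyset,\,3+3)\leftrightarrow(3,\,3),\qquad
(\emptyset,\,2+2+2)\leftrightarrow(4,\,2).
\]

\section{Sums of parts in an interval}

To choose the systems of parameters, we need to know how many weights in an
interval can be formed from a given set of parts. For a nonempty set
$J\subseteq\{2,\ldots,a\}$, let $S_J$ be the set of all sums of elements of $J$,
with repetitions allowed. The empty sum $0$ is included.

\begin{lem}\label{count}
Let $c$ be a positive integer coprime to $a$, and let $S=S_J$.
\begin{itemize}
\item[(i)] If a set $Y$ of nonnegative integers satisfies $Y+S\subseteq Y$ and
has an element at most $c$, then $|Y\cap(c,c+a)|\geq |J|-1$.
\item[(ii)] We have $|S\cap(c,c+a)|\geq |J|$.
\item[(iii)] We have $\big(S\cap(c,c+a)\big)+S=S\cap(c,\infty)$.
\end{itemize}
\end{lem}

\pf (i) Let $y$ be the largest element of $Y$ with $y\leq c$. Then
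$y+J\subseteq Y\cap(c,c+a]$, and at most one element of $y+J$ equals $c+a$.

(ii) Apply this argument to $Y=S$. If (ii) fails, then $y=c$, $a\in J$ and
\[
S\cap(c,c+a)=c+(J\setminus\{a\}).
\]
Let $c-d$ be the largest element of $S$ below $c$. It exists because $0\in S$.
For $j\in J$, the number $c-d+j$ belongs to $S$ and exceeds $c-d$, so it lies in
$[c,c+a)$. Thus $j-d\in J\cup\{0\}$ for every $j\in J$. Repeated subtraction
shows that $d\in J$ and that $d$ divides all elements of $J$. In particular,
$d$ divides $a$, and it divides $c$ because $c\in S$. So $d=1$, which
contradicts $1\notin J$.

(iii) The left side is clearly contained in the right side. For the converse,
take $s\in S$ with $s\geq c+a$ and write it as a sum of elements of $J$. If
$s>c+a$, deleting any summand leaves an element of $S$ greater than $c$. If
$s=c+a$, then $a$ does not divide $s$, so some summand is less than $a$, and we
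delete that one. Induction on $s$ finishes the proof. \qed

\section{Armstrong's monotonicity conjecture}

We now construct systems of all levels that generate a decreasing chain of
ideals. For a nonempty set $J$ as above, let $O_J\subseteq\mathbb C^{a-1}$ be
the set of points whose nonzero coordinates are exactly the $x_j$ with
$j\in J$. It is irreducible of dimension $|J|$. If $k\in S_J$, some monomial in
$R_k$ has no zero on $O_J$. If $k\notin S_J$, every element of $R_k$ vanishes on
$O_J$. The empty set is given dimension $-\infty$.

Given $f=(f_k)_{b<k<b+a}$ with $f_k\in R_k$, and a subset $X$ of $(b,b+a)$, let
\[
Z_{J,X}(f)=\{p\in O_J:\ f_k(p)\neq0\mbox{ exactly for } k\in X\}.
\]
These locally closed sets partition $O_J$. We call $f$ {\it good} if the
following conditions hold for every $J$.
\begin{itemize}
\item[(G1)] For $k\in S_J\cap(b,b+a)$, the polynomial $f_k$ is not identically
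zero on $O_J$.
\item[(G2)] For every $X$, we have $\dim Z_{J,X}(f)\leq |X|$.
\end{itemize}
A good family is a system of level $b$. Indeed, $Z_{J,\emptyset}(f)$ is stable
under the scaling $x_j\mapsto t^jx_j$, whose orbits in $O_J$ have dimension
one. By (G2), it must be empty.

\begin{lem}\label{choose}
Let $U_k\subseteq R_k$ be subspaces for $k\in(c,c+a)$. Suppose that each $O_J$
is partitioned into finitely many nonempty locally closed sets $Z$, and that
each $Z$ is assigned a set $N(Z)\subseteq(c,c+a)$ with these properties.
\begin{itemize}
\item[(a)] For $k\in N(Z)$, the elements of $U_k$ have no common zero in $Z$.
\item[(b)] We have $|N(Z)|\geq\dim Z$.
\item[(c)] If $Z$ is dense in $O_J$, then $N(Z)=S_J\cap(c,c+a)$.
\end{itemize}
Then there is a good system $h$ of level $c$ with $h_k\in U_k$ for all $k$.
\end{lem}

\pf We choose the $h_k$ in increasing order of $k$ so that
\begin{equation}\label{drop}
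\dim\{p\in Z:\ h_i(p)=0\mbox{ for all } i\in T\}\leq\dim Z-|T|
\end{equation}
for every $Z$ and every $T\subseteq N(Z)$. Suppose that the $h_i$ with $i<k$
have been chosen. Consider the sets in (\ref{drop}) for which $k\in N(Z)$ and
all elements of $T$ are less than $k$. Pick one point on each irreducible
component of each of these sets. By (a), the elements of $U_k$ vanishing at a
given one of these points form a proper subspace. There are finitely many
points, so some $h_k\in U_k$ is nonzero at all of them. Imposing $h_k=0$ lowers
the dimension of every component, and (\ref{drop}) holds for $T\cup\{k\}$.

One of the sets $Z$ is dense in $O_J$. Applying (c) and (\ref{drop}) to it with
$T=\{k\}$ gives (G1). For (G2), fix $X$ and a set $Z\subseteq O_J$. On
$Z\cap Z_{J,X}(h)$, all $h_i$ with $i\in N(Z)\setminus X$ vanish. By
(\ref{drop}) and (b), this intersection has dimension at most
\[
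\dim Z-|N(Z)\setminus X|\leq |N(Z)|-|N(Z)\setminus X|\leq |X|.
\]
Taking the union over $Z$ gives (G2). \qed

\begin{thm}\label{mono}
There are sets $F_b\subseteq P$, indexed by the positive integers $b$ coprime to
$a$ and closed under the deletion of parts, which satisfy (\ref{main}). In
particular, the conjecture (\ref{conj}) is true.
\end{thm}

\pf By Theorem \ref{inv} and (\ref{nest}), it suffices to find good systems of
all levels coprime to $a$ whose ideals decrease as the level increases.

For the smallest level $c$, apply Lemma \ref{choose} with $U_k=R_k$, $Z=O_J$ and
$N(Z)=S_J\cap(c,c+a)$. Condition (b) is Lemma \ref{count}(ii), and the other
two conditions are clear.

Now let $f$ be a good system of level $b$ with ideal $I$, and let $c>b$ be the
next integer coprime to $a$. We apply Lemma \ref{choose} with $U_k=I\cap R_k$,
with the nonempty sets $Z=Z_{J,X}(f)$, and with
\[
N(Z)=(X+S_J)\cap(c,c+a).
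\]
Note that $X$ is a nonempty subset of $S_J\cap(b,b+a)$.

To check (a), write $k\in N(Z)$ as $k=i+s$ with $i\in X$ and $s\in S_J$. Multiply
$f_i$ by a monomial of degree $s$ that has no zero on $O_J$. The product lies in
$U_k$ and has no zero on $Z$.

Next suppose that $\dim Z=|J|$, which means that $Z$ is dense in $O_J$. Then (G1)
gives $X=S_J\cap(b,b+a)$. By Lemma \ref{count}(iii), applied to $b$, we have
$X+S_J=S_J\cap(b,\infty)$. This proves (c), and Lemma \ref{count}(ii) gives (b)
for this $Z$.

It remains to check (b) when $\dim Z\leq|J|-1$. If $X$ has an element at most
$c$, then Lemma \ref{count}(i) with $Y=X+S_J$ gives $|N(Z)|\geq|J|-1$.
Otherwise $X\subseteq(c,b+a)\subseteq(c,c+a)$, so $X\subseteq N(Z)$. In this case
(G2) gives $|N(Z)|\geq|X|\geq\dim Z$.

Lemma \ref{choose} therefore provides a good system of level $c$ contained in
$I$, and the induction is complete. \qed

For example, when $a=3$, the levels $1,2,4,5$ admit the chain
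\[
(x_2,\,x_3)\supset(x_3,\,x_2^2)\supset(x_2x_3,\,x_3^2-x_2^3)
\supset(x_3^2-x_2^3,\,x_2^2x_3).
\]
For the lexicographic order with $x_3>x_2$, the fixed points are
\begin{align*}
F_1&=\{\emptyset\}, & F_4&=F_2\cup\{3,\ 2+2,\ 2+2+2\},\\
F_2&=F_1\cup\{2\}, & F_5&=F_4\cup\{3+2,\ 2+2+2+2\}.
\end{align*}
Thus $\Cat(3,5)_q=1+q^2+q^3+q^4+q^5+q^6+q^8$.

Theorem \ref{mono} has a consequence for partitions in a rectangle. Generating
functions of this kind occur in the unimodality conjectures of Lapointe and
Morse \cite{lm}. We treat rectangles that are long enough.

\begin{cor}
Let $b<c$ be positive integers coprime to $a$, and let $n\geq 2c$. The
generating function of the partitions
$n\geq\lambda_1\geq\cdots\geq\lambda_a\geq0$ with
$b<\lambda_1-\lambda_a\leq c$ is symmetric and unimodal.
\end{cor}

\pf Taking complements in the $a\times n$ rectangle gives symmetry about
$an/2$. If $\lambda_1>n$ and $\lambda_1-\lambda_a\leq c$, then every part exceeds
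$n/2$, so $|\lambda|>an/2$. Hence the bound $\lambda_1\leq n$ has no effect on
the coefficients up to degree $an/2$. Without that bound, the generating
function is
\[
\frac{1}{1-q^a}\left(\qb{a+c-1}{a-1}-\qb{a+b-1}{a-1}\right)
=\frac{\Cat(a,c)_q-\Cat(a,b)_q}{1-q}.
\]
Its coefficients are weakly increasing by Theorem \ref{mono}. \qed

\section{Johnson statistics}

We turn to the stronger conjecture. For $v\in\mathbb Z^{a-1}$, put
\[
\|v\|=v_1+\cdots+v_{a-1},\qquad T(v)=v_1+2v_2+\cdots+(a-1)v_{a-1}.
\]
In these coordinates, the root lattice is
$Q=\{v:\ T(v)\equiv0\pmod a\}$. A {\it Johnson statistic} is a function
$\iota\colon Q\to\mathbb Z$ such that
\begin{equation}\label{period}
\iota(v+aw)=\iota(v)+aT(w)\qquad(v\in Q,\ w\in\mathbb Z^{a-1}),
\end{equation}
and such that, for every positive integer $b$ coprime to $a$,
\begin{equation}\label{john}
\Cat(a,b)_q=\sum_{v\in Q\cap\mathbb N^{a-1},\ \|v\|\leq b}q^{\iota(v)}.
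\end{equation}

A vector $v\in\mathbb N^{a-1}$ lists the gaps $\lambda_i-\lambda_{i+1}$ of a
partition $\lambda$ with at most $a-1$ parts, and then $\lambda_1=\|v\|$ and
$|\lambda|=T(v)$. As in the first step of the involution of Chen and Liu, we
remove columns of equal height, here $a$ at a time, for as long as possible.
What remains is a core whose gaps lie in
$\mathcal B=\{0,1,\ldots,a-1\}^{a-1}$. Let
\[
\beta_c(q)=\sum_{v\in\mathcal B,\ \|v\|\leq c}q^{T(v)},
\]
so that $\beta_c=0$ for $c<0$. The extraction gives
\begin{equation}\label{extract}
\qb{a+b-1}{a-1}=\sum_{w\in\mathbb N^{a-1}}q^{aT(w)}\beta_{b-a\|w\|}(q).
\end{equation}

The next theorem is the monotonicity property for cores. Its proof is a slice
argument for the additive group. For the related freeness of symmetric
powers in characteristic $p$, see Almkvist and Fossum \cite{af}.

\begin{thm}\label{germ}
Let $a$ be a power of a prime $p$, and let $b<c$ be positive integers not
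divisible by $p$. Then $\beta_b/[a]$ and $(\beta_c-\beta_b)/[a]$ belong to
$\mathbb N[q]$.
\end{thm}

\pf Consider the algebra
\[
B=\mathbb F_p[y_0,y_1,\ldots,y_{a-1}]/(y_1^a,\ldots,y_{a-1}^a),
\]
where $y_i$ has degree $1$ and weight $i$. Its component $B_c$ of degree $c$ has
weight generating function $\beta_c$. Identify $y_i$ with $t^i$ in
$\mathbb F_p[t]/(t^a)$. Multiplication by $t$ extends to a derivation $u$ of the
polynomial ring, with $uy_i=y_{i+1}$ for $i<a-1$ and $uy_{a-1}=0$. It kills
each $y_i^a$, so it acts on $B$.

Let $K=\mathbb F_p[\tau]/(\tau^a)$. Since $(t+\tau)^a=t^a+\tau^a$, the
substitution $t\mapsto t+\tau$ is well defined on $K[t]/(t^a)$. It extends to
the $K$-algebra map
\[
\phi(y_i)=\sum_{j=0}^{i}\binom{i}{j}\tau^{i-j}y_j.
\]
We have $\phi(y_i^a)=y_i^a$, so $\phi$ acts on $B\otimes K$. Write
$\phi=\sum_{j=0}^{a-1}\tau^j\phi_j$ on $B$. Then $\phi_0$ is the identity, and
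$\phi_j$ preserves the degree and lowers the weight by $j$. Composing the
translations by two independent parameters gives
\begin{equation}\label{law}
\phi_i\phi_j=\binom{i+j}{i}\phi_{i+j},
\end{equation}
where $\phi_k=0$ for $k\geq a$. On linear forms we have
$\phi u=(u+\tau)\phi$. By the Leibniz rule, $\phi u=(u+c\tau)\phi$ on $B_c$. As
$p\nmid c$, the operator $\xi=u/c$ on $B_c$ satisfies
\begin{equation}\label{slice}
\phi\xi=(\xi+\tau)\phi.
\end{equation}

Let $M_c=\{m\in B_c:\ \phi(m)=m\}$, which is graded by weight. We claim that
every element of $B_c$ has a unique expression
\begin{equation}\label{taylor}
m_0+\xi m_1+\cdots+\xi^{a-1}m_{a-1},\qquad m_j\in M_c.
\end{equation}
By (\ref{slice}), we have $\phi(\xi^jm)=(\xi+\tau)^jm$ for $m\in M_c$. If a sum
(\ref{taylor}) has last nonzero entry $m_k$, then $\phi_k$ maps it to $m_k$.
This proves uniqueness. For existence, take $z\neq0$ in $B_c$ and let $k$ be
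the largest index with $\phi_kz\neq0$. By (\ref{law}), the element $m=\phi_kz$
lies in $M_c$. The difference $z-\xi^km$ is killed by $\phi_j$ for all
$j\geq k$, and induction on $k$ proves the claim.

Since $\xi$ raises the weight by one, (\ref{taylor}) shows that $\beta_c/[a]$ is
the weight generating function of $M_c$. The same holds for $b$. Finally,
multiplication by $y_0^{c-b}$ is injective on $B$, preserves weights and
commutes with $\phi$. It therefore embeds $M_b$ in $M_c$, which proves the
theorem. \qed

\begin{thm}
If $a$ is a prime power, then a Johnson statistic exists.
\end{thm}

\pf Let $c_1<c_2<\cdots$ be the positive integers coprime to $a$, and put
$c_0=-1$. Divide $\mathcal B$ into the layers
$\mathcal B_i=\{v\in\mathcal B:\ c_{i-1}<\|v\|\leq c_i\}$. By Theorem
\ref{germ},
\[
\sum_{v\in\mathcal B_i}q^{T(v)}=[a]\,G_i(q),\qquad G_i\in\mathbb N[q].
\]
Each residue class modulo $a$ occurs once among the exponents of $q^j[a]$.
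Hence $|\mathcal B_i\cap Q|=G_i(1)$, and we can define $\iota$ on
$\mathcal B_i\cap Q$ so that its generating function there is $G_i$. Extend
$\iota$ to $Q$ by (\ref{period}).

Every $v\in Q\cap\mathbb N^{a-1}$ is uniquely $v'+aw$ with
$v'\in\mathcal B\cap Q$ and $w\in\mathbb N^{a-1}$. If $b$ is coprime to $a$, then
so is $b-a\|w\|$. The right side of (\ref{john}) is therefore
\[
\sum_{w\in\mathbb N^{a-1}}q^{aT(w)}\,\frac{\beta_{b-a\|w\|}(q)}{[a]},
\]
which equals $\Cat(a,b)_q$ by (\ref{extract}) and (\ref{cat}). \qed

For example, when $a=4$, the nonempty layers end at $1,3,5,7,9$, and
\[
G_1=1,\qquad G_2=q^2+q^3+q^4+q^6,\qquad G_3=q^5+q^6+q^7+q^8+q^9+q^{10},
\]
\[
G_4=q^9+q^{11}+q^{12}+q^{13},\qquad G_5=q^{15}.
\]

\section{A more general monotonicity theorem}

Fix positive integers $m_1,\ldots,m_r$ with sum $a\geq2$, and an integer $g$ with
$1\leq g\leq m_1$. Let $C(b)$ denote the expression (\ref{multi}). Call a
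positive integer $b$ {\it admissible} if $\gcd(b,m_1,\ldots,m_r)$ divides $g$.

\begin{thm}
If $b<c$ are admissible, then $C(b)$ and $C(c)-C(b)$ belong to $\mathbb N[q]$.
\end{thm}

\pf Let $R$ be the polynomial ring in the variables $x_{i,j}$ of degree $j$,
where $1\leq i\leq r$ and $1\leq j\leq m_i$, with $x_{1,g}$ omitted. There are
again $a-1$ variables. Let $P$ be the corresponding set of partitions with
colored parts. The right side of (\ref{signed}) is now $C(b)$.

For a nonempty set $J$ of variables, let $J_i\subseteq\{1,\ldots,m_i\}$ be the
set of degrees of its members of color $i$, and let $S=S_J$ be the set of sums
of all these degrees. Apart from the number of variables, the proofs of
Theorem \ref{inv}, Lemma \ref{choose} and Theorem \ref{mono} use only the three
assertions of Lemma \ref{count}. So it is enough to prove these assertions
for admissible $c$.

For (i), cut $(c,c+a]$ into consecutive blocks of lengths $m_1,\ldots,m_r$, in
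any order. For a block $(v,v+m_i]$, let $y$ be the largest element of $Y$ with
$y\leq v$. Then $y+J_i$ lies in $Y$ and in the block. Thus
$|Y\cap(c,c+a]|\geq|J|$, and (i) follows.

Suppose that (ii) fails, and take $Y=S$. Then $c+a\in S$, and for every order of
the blocks we have $S\cap(v,v+m_i]=y+J_i$. If the right endpoint $v+m_i$ lies in
$S$, this forces $y=v$ and $m_i\in J_i$. Working down from $c+a$, we find that
$c\in S$ and that $m_i\in J_i$ for all $i$. Placing the block of length $m_i$
first gives
\[
S\cap(c,c+m_i]=c+J_i\qquad(1\leq i\leq r).
\]
Let $c-d$ be the largest element of $S$ below $c$. For $j\in J_i$, the number
$c-d+j$ lies in $S\cap[c,c+m_i)$, so $j-d\in J_i\cup\{0\}$. It follows that
$J_i=\{d,2d,\ldots,m_i\}$ for every $i$. Hence $d$ divides $c$ and all the
$m_i$, and so it divides $g$. Since $g\leq m_1$, we get $g\in J_1$. This is
impossible because $x_{1,g}$ was omitted.

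The proof of (iii) is unchanged unless $c+a$ is a sum of degrees all equal to
$a$. In that case $r=1$, $a\in J_1$ and $a\mid c$. Admissibility then gives
$g=a$, again contradicting the omission of $x_{1,g}$. \qed

\end{document}
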